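\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Three-balls without free boundary minimal disks]{Nonexistence of free boundary minimal disks\\ in Euclidean and weakly convex three-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth domain in $\R^3$, diffeomorphic to a ball, that contains no free boundary minimal disk, even if self-intersections and branch points are allowed. More generally, for every $k$, any smooth compact domain in $\R^3$ can be isotoped so that all of its free boundary minimal surfaces have Euler characteristic less than $-k$. We also construct Riemannian three-balls with totally geodesic boundary in which every embedded free boundary minimal surface has genus greater than $k$. Thus the free boundary analogue of Yau's four spheres problem has a negative answer, both for Euclidean domains and for weakly convex boundaries.
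\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Simon--Smith, every Riemannian three-sphere contains an embedded minimal sphere. Yau asked for four of them. Wang--Zhou found four when the metric is bumpy or has positive Ricci curvature \cite{WZ23}, and two for every metric \cite{WZ26}. Sarnataro--Stryker--Wang--Zhou recently posed the corresponding problem for balls.

\begin{problem}[{\cite[Problem 2]{SSWZ}}]\label{problem}
Does every Riemannian manifold diffeomorphic to $B^3$ contain three distinct embedded free boundary minimal disks?
\end{problem}

The classical case is that of a domain $\Omega\subset\R^3$. Struwe \cite{Str} proved that every smooth sphere in $\R^3$ is met orthogonally by the boundary of a branched minimal disk. If the sphere is not convex, his disk is allowed to pass through it. Gr\"uter--Jost \cite{GJ} found an embedded disk inside every strictly convex domain, and Haslhofer--Ketover \cite{HK} found a second one. The third was obtained in \cite{SSWZ}, where it is also shown that every Riemannian ball with strictly mean convex boundary contains at least one. For annuli, see Ko--Shao \cite{KS}.

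With no assumption on the boundary, the min-max theory of Li \cite{Li} and Li--Zhou \cite{LZ} gives an almost properly embedded free boundary minimal surface of genus zero in every Euclidean domain diffeomorphic to a ball. That theory does not bound the number of boundary components. Franz--Schulz \cite{FS} obtained such a bound under strict mean convexity.

We show that no method can give such a bound in general, and that Problem~\ref{problem} fails in $\R^3$ even for a single disk. In the next theorem, surfaces are compact and connected. They may be non-orientable, have self-intersections and branch points, and touch $\partial\Omega$ at interior points. No bound on area or Morse index is assumed.

\begin{theorem}\label{thm:main}
Let $\Omega_0\subset\R^3$ be a smooth compact connected domain and let $k\geq1$. There is a smooth compact domain $\Omega$, isotopic to $\Omega_0$ and with $\mr{Vol}(\Omega\triangle\Omega_0)<1/k$, such that every free boundary minimal surface $\Sigma$ in $\Omega$ satisfies
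\[
-\chi(\Sigma)\geq k\big(1+\mr{Area}(\Sigma)+\mr{Length}(\partial\Sigma)\big).
\]
In particular, some smooth domain in $\R^3$ diffeomorphic to $B^3$ contains no free boundary minimal disk.
\end{theorem}

When $\Omega_0$ is the round ball, $\Omega$ is obtained by drilling one thin tunnel with a dead end. Together with the existence results above, this gives the following.

\begin{corollary}
For every $k$ there is a smooth domain $\Omega\subset\R^3$, diffeomorphic to $B^3$, in which free boundary minimal surfaces of genus zero exist and all have more than $k$ boundary components. Every disk given by Struwe's theorem for $\partial\Omega$ leaves $\Omega$.
\end{corollary}

These domains are far from mean convex. Our second result shows that the existence theorem of \cite{SSWZ} already fails at the edge of its hypothesis: strict mean convexity cannot be replaced by weak mean convexity, or even by weak convexity.

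\begin{theorem}\label{thm:weak}
For every $k\geq0$ there is a smooth metric on $B^3$ with totally geodesic boundary in which every compact connected embedded free boundary minimal surface with nonempty boundary has genus greater than $k$.
\end{theorem}

The closest earlier results are due to Bos and Hass. Bos \cite{Bos} found a planar disk with no orthogonal chord, which is the analogue of the last assertion of Theorem~\ref{thm:main} one dimension lower. Hass \cite{Hass} constructed a metric on $B^3$ with negative sectional curvature and concave boundary. By the Gauss--Bonnet formula his ball contains no free boundary minimal disk, so for unrestricted metrics a negative answer to Problem~\ref{problem} can already be read off from his work. That argument is not available in either of our settings. A Euclidean domain always has strictly convex boundary points, and a totally geodesic boundary sphere forces positive curvature.

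\subsection*{Overview of strategy}
For a free boundary minimal surface in $\Omega\subset\R^3$, the only positive term in the Gauss--Bonnet formula comes from the convex directions of $\partial\Omega$. We call the total size of the negative terms the \emph{defect}, and we drill a tunnel that makes the positive term at most half of the defect.

A sufficiently dense tunnel pierces every nearly flat piece of surface. This makes the area small compared with the defect, and so controls the part of $\partial\Sigma$ on the original boundary. The main difficulty is that the tunnel must bend, and $\partial\Sigma$ may run along it arbitrarily many times, collecting positive geodesic curvature. We prove that a strand of $\partial\Sigma$ cannot turn back without creating a definite amount of defect. We then weave the tunnel through itself, at short intervals, in the pattern of three interlaced lattices of lines. Crossing such a pattern also creates defect. Hence the length of $\partial\Sigma$ on the tunnel is small compared with the defect. This excludes disks and shows that surfaces of bounded topology are very small. A barrier argument rules out the latter.

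For Theorem~\ref{thm:weak} we open a small neck in a generic, nearly round three-sphere, at a point that lies on no closed minimal surface. The key step is an area bound of Choi--Wang type that ignores the metric in the neck.

\subsection*{Organization}
Section~\ref{sec:pre} fixes notation and proves general estimates involving the defect. The tunnel is constructed in Section~\ref{sec:tunnel}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:euclid}, and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}. Appendix~\ref{app} contains the area bound.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Until Section~\ref{sec:weak} we work in $\R^3$.
\begin{itemize}[leftmargin=2em]
\item $\Omega$ is a smooth compact domain with outward unit normal $N$, and $\II(X,X)=\ip{D_XN}{X}$.
\item A \emph{free boundary minimal surface} is a smooth nonconstant conformal harmonic map from a compact connected surface $\Sigma$ into $\Omega$ that sends $\partial\Sigma$ to $\partial\Omega$ and meets $\partial\Omega$ orthogonally there. We suppress the map. Area $|\Sigma|$ and length $|\partial\Sigma|$ are measured on the domain. There are no boundary branch points: at such a point the surface would cover all directions of a plane containing $N$, and so leave $\Omega$. The outward conormal is $N$.
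\item $\Sigma$ is oriented unless stated otherwise. It has unit normal $\nu$, which is smooth across branch points, second fundamental form $A$, and curvature $K=-|A|^2/2$. The boundary has unit tangent $T=\nu\times N$ and geodesic curvature $k_g=\II(T,T)=k_g^+-k_g^-$.
\item $\mu$ is the measure $|K|\,d\mr{Area}$ plus an atom of mass $2\pi m$ at each branch point of order $m$.
\item $C$ and $c$ are positive constants, absolute unless stated otherwise.
\end{itemize}
The \emph{defect} of $\Sigma$ is
\begin{equation}\label{eq:GB}
D:=\mu(\Sigma)+\int_{\partial\Sigma}k_g^-=-2\pi\chi(\Sigma)+\int_{\partial\Sigma}k_g^+,
\end{equation}
where the second equality is the Gauss--Bonnet formula.

\subsection{First variation}
We will use the convex hull property and the formula
\begin{equation}\label{eq:FV}
\int_\Sigma\dv_\Sigma X=\int_{\partial\Sigma}\ip XN .
\end{equation}
The field $X_q(x)=(x-q)/|x-q|^2$ has nonnegative divergence along every plane. The following consequences are standard.

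\begin{lemma}\label{lem:iso}
If $\partial\Sigma$ has $b$ components, then $2\pi|\Sigma|\leq|\partial\Sigma|^2$, and the extrinsic diameter of $\Sigma$ is at most $b|\partial\Sigma|$.
\end{lemma}

\begin{proof}
Let $q\in\Sigma$. Using $X_q$ outside a ball shrinking to $q$ gives $2\pi\leq\int_{\partial\Sigma}|x-q|^{-1}$. Thus $q$ is within $|\partial\Sigma|/2\pi$ of $\partial\Sigma$, and the diameter bound follows by connectedness. For fixed $x$, the field $q\mapsto(q-x)/|q-x|$ gives $\int_\Sigma|x-q|^{-1}\,dq\leq|\partial\Sigma|$. Now integrate the first inequality over $q\in\Sigma$.
\end{proof}

\subsection{Detecting the defect}
Give the unit tangent bundle of $\Sigma$ the Liouville measure $d\mr{Area}\,d\varphi$. Give the unit vectors $w$ based on $\partial\Sigma$ the flux measure $|\ip wN|\,d\mr{Length}\,d\varphi$.

Let $\lambda>0$ and $0<\alpha<1$. Follow the geodesic of $\Sigma$ with initial vector $w$ for time $\lambda$, stopping if it reaches $\partial\Sigma$. We call $w$ \emph{$(\lambda,\alpha)$-expensive} if $\int|A|\,dt\geq\alpha$ along this geodesic, or if it stops at a point where $k_g\leq-\alpha/\lambda$. Note that along a geodesic, both the velocity in $\R^3$ and $\nu$ change by at most $\int|A|\,dt$.

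\begin{lemma}\label{lem:geodesic}
The $(\lambda,\alpha)$-expensive vectors have Liouville measure at most $C\alpha^{-2}\lambda^2D$. Those based on $\partial\Sigma$ and pointing inward have flux measure at most $C\alpha^{-2}\lambda D$.
\end{lemma}

\begin{proof}
As in Santal\'o's formula, the geodesic flow preserves the Liouville measure, which is the product of flux measure and time along orbits that meet $\partial\Sigma$. Orbits that are tangent to $\partial\Sigma$ or hit a branch point form a null set.

In the first alternative $\int|A|^2dt\geq\alpha^2/\lambda$. The integral of $\int|A|^2dt$ over all initial vectors is at most $2\pi\lambda\int_\Sigma|A|^2$ for the Liouville measure, and at most $2\pi\int_\Sigma|A|^2$ for the flux measure. Since $\int_\Sigma|A|^2\leq2D$, Chebyshev's inequality applies.

For the second alternative, the set $E=\{k_g\leq-\alpha/\lambda\}$ has length at most $\lambda D/\alpha$. The vectors whose geodesics stop in $E$ have Liouville measure at most $2\lambda|E|$ and flux measure at most $2|E|$.
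\end{proof}

Let $\mc G_r$ be the family of minimal graphs, with gradient at most $1$, over open planar disks of radius $r/10$ in $\R^3$.

\begin{lemma}\label{lem:area}
If $\Omega$ contains no member of $\mc G_r$, then $|\Sigma|\leq4r|\partial\Sigma|+Cr^2D$.
\end{lemma}

\begin{proof}
We use the curvature estimate of Choi--Schoen \cite{CS} in its intrinsic form. There is $\eps_0\in(0,1)$ such that if the intrinsic ball $B^\Sigma_{2r}(x)$ misses $\partial\Sigma$ and has $\mu$-measure less than $\eps_0$, then $|A|\leq1/r$ on $B^\Sigma_r(x)$. Such a ball contains a member of $\mc G_r$. Hence $\mu(B^\Sigma_{2r}(x))\geq\eps_0$ whenever $x$ is farther than $2r$ from $\partial\Sigma$. A maximal $4r$-separated set of these points has at most $D/\eps_0$ elements.

Remove small coordinate disks about these elements and about the branch points. In the resulting surface $\Sigma'$, every point is within $4r$ of the boundary. As the disks shrink, $|\partial\Sigma'|\to|\partial\Sigma|$ and $\limsup\int_{\partial\Sigma'}k_g^-\leq CD$.

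We finish with Fiala's argument \cite{Fia}. Along an inward normal geodesic, up to its cut time $t_*\leq4r$, the area element $J$ satisfies $J(0)=1$, $J'(0)=-k_g$ and $J''=|K|J$. So
\[
J(t)\leq1+t\Big(k_g^-+\int_0^{t_*}|K|J\Big).
\]
Integrating gives $|\Sigma'|\leq4r|\partial\Sigma'|+8r^2\big(\int_{\partial\Sigma'}k_g^-+\int_{\Sigma'}|K|\big)$.
\end{proof}

\section{Construction of the tunnel}\label{sec:tunnel}

\subsection{Three interlaced lattices of lines}
Let $f_1,f_2,f_3$ be a basis of unit vectors, with indices taken modulo $3$. Let $\mc L$ be the family of lines
\begin{equation}\label{eq:lines}
\R f_i+v,\qquad v=af_{i+1}+(b+\tfrac12)f_{i+2},\qquad a,b\in\Z,\quad i=1,2,3.
\end{equation}
They are pairwise disjoint. Let $\delta_0>0$ be so small that vectors of length at most $2\delta_0$ have coordinates of size less than $1/10$ in this basis.

A segment $J$ is \emph{shielded at scale $\eps$} if the following holds after a rigid motion. The segment lies on a line of $\eps\mc L$, and within distance $10\eps$ of $J$, the domain $\Omega$ is the complement of the open tubes of radius $\delta_0\eps$ about the lines of $\eps\mc L$.

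\begin{lemma}\label{lem:shield}
There is $C_*$, depending only on the basis and $\delta_0$, with the following property. The part of $\partial\Sigma$ lying on the tubes about any collection of segments shielded at scale $\eps$ has total length at most $C_*\eps D$.
\end{lemma}

\begin{proof}
Scale so that $\eps=1$. Constants may depend on the basis and $\delta_0$. On a tube with direction $f$ we have
\begin{equation}\label{eq:straight}
k_g=-\ip\nu f^2/\delta_0 .
\end{equation}
Let $x\in\partial\Sigma$ lie over a shielded segment of a line $\ell$, say of direction $f_3$. Take coordinates $(y_1,y_2,y_3)$ in the given basis, translated so that $\ell$ is the third axis. Lines of direction $f_3$ have $(y_1,y_2)\in\Z^2$. Lines of direction $f_2$ have $y_1\in\Z+\frac12$, and lines of direction $f_1$ have $y_2\in\Z+\frac12$.

Let $H$ be the half-plane through $x$ bounded by $\ell$. It leaves the prism $P=\{|y_1|,|y_2|\leq\frac12\}$ along a line that meets lines of $\mc L$ at unit intervals. Choose such an intersection point $y$ with $|y-x|\leq3$. Then $[x,y]\subset H\cap P$ and $\ip{y-x}{-N(x)}\geq\delta_0$.

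Suppose that a line $\ell'\ne\ell$ of $\mc L$ comes within $2\delta_0$ of $[x,y]$. Its direction is not $f_3$. If its direction is $f_2$, then $H\cap P$ has a point with $|y_1|\geq2/5$, so $\ell'$ makes an angle at least $c$ with $H$. The same holds for $f_1$.

Fix a small $\alpha>0$. By \eqref{eq:straight}, the points $x$ with $|\ip\nu{f_3}|\geq\alpha/4$ have total length at most $CD$. At any other $x$, the tangent plane is within angle $\alpha/2$ of $H$. So it contains an arc of directions $w$, of length at least $\alpha$, that are within angle $\alpha$ of $y-x$. These satisfy $|\ip wN|\geq c$.

We claim that each such $w$ is $(3,\alpha)$-expensive. Suppose that $\int|A|\,dt<\alpha$ along its geodesic. Up to time $|y-x|$, the geodesic is $C\alpha$-close to $[x,y]$ in $C^1$, and the tangent plane of $\Sigma$ is $C\alpha$-close to $H$. The geodesic moves away from $\ell$. It cannot last until time $|y-x|$, since it would then lie inside the open tube about $y$. So it stops on the tube about a line $\ell'$ as above, where $k_g\leq-c$ by \eqref{eq:straight}. This proves the claim, and Lemma~\ref{lem:geodesic} completes the proof.
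\end{proof}

\subsection{Drilling along an arc}\label{subsec:drill}
Since $k$ is arbitrary, we may rescale $\Omega_0$ and isotope it within a set of small volume. We may therefore assume that
\begin{itemize}[leftmargin=2em]
\item $\Omega_0$ agrees with the closed unit ball in a ball $U$ centered at $o=(0,0,1)$;
\item no nonempty open subset of $\partial\Omega_0$ is minimal.
\end{itemize}
Indeed, first make the boundary spherical on a small cap. Then approximate it by a real analytic surface, and splice a smaller cap back in. The mean curvature stays positive where the splicing takes place. Fix a point $o'\in U$ in the interior of $\Omega_0$, vertically below $o$.

Let $\Gamma$ be a smooth embedded arc that begins with $[o,o']$ and ends with a straight segment, at an interior point $q$. To \emph{drill along $\Gamma$ with radius $\delta$}, we remove from $\Omega_0$ the open tube of radius $\delta$ about $\Gamma$. Beyond $q$ we close the tube with a fixed smooth convex cap of revolution, scaled by $\delta$ and contained in $B_{2\delta}(q)$. Near $o$ we round the edge by a surface of revolution, with convex profile, of size at most $C\delta$ and curvature at most $C/\delta$.

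For the arcs and radii below, the result is a smooth domain $\Omega$ isotopic to $\Omega_0$, and the volume removed tends to zero with $\delta$. Its boundary has five parts:
\begin{itemize}[leftmargin=2em]
\item the \emph{wall}, which is what remains of $\partial\Omega_0$;
\item the \emph{mouth}, which is the rounded edge;
\item the \emph{shaft}, which is the cylinder about $[o,o']$;
\item the \emph{tube}, which runs from $o'$ until arclength $100\delta$ before $q$;
\item the \emph{tip}, which is the rest.
\end{itemize}

\begin{proposition}\label{prop:arc}
For every $r>0$ there are $\kappa,r'>0$ such that the following holds. Given $\eta>0$ and $R\geq100$, for all sufficiently small $\delta$ there is an arc $\Gamma$ as above with these properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The curvature of $\Gamma$ is at most $\kappa$, and every ball of radius $R\delta$ centered on $\Gamma$ meets $\Gamma$ in a single arc.
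\item Beyond $o'$, the arc stays at distance at least $2r'$ from $\partial\Omega_0$. Some ball about $q$, of radius independent of $\delta$, meets $\Gamma$ only in its final segment.
\item The drilled domain $\Omega$ contains no member of $\mc G_r$.
\item The core of the tube contains disjoint segments $J_1,\dots,J_M$ of a common length $\Lambda\in[\delta,\eta]$, whose complementary arcs have length at most $\eta$. For every free boundary minimal surface in $\Omega$, the part of $\partial\Sigma$ over $\bigcup J_i$ has length at most $\Lambda D$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step I: A guiding curve.}
The members of $\mc G_r$ contained in $\Omega_0$ form a compact family under smooth convergence on compact subsets. Each has a point in the interior of $\Omega_0$, since $\partial\Omega_0$ has no minimal piece. So each is crossed transversally by a short interior segment, and this crossing persists under small perturbations of both objects. By compactness finitely many segments suffice, and we may take them disjoint from each other and from $[o,o']$.

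Choose a smooth embedded closed curve $\gamma$ in the interior that contains these segments. We require that $\gamma$ meet $[o,o']$ only at $o'$, and that it leave $o'$ along the straight continuation of $[o,o']$. Any path sufficiently $C^0$-close to a full turn of $\gamma$ then meets every member of $\mc G_r$ in $\Omega_0$.

Let $3r'$ be the distance from $\gamma$ to $\partial\Omega_0$. All the changes below can be made arbitrarily $C^0$-small, which gives (iii) and the first part of (ii).

\smallskip
\emph{Step II: Placing the lattices.}
Choose points $p_1,\dots,p_m\neq o'$, in order along $\gamma$ starting from $o'$, that divide $\gamma$ into arcs shorter than $\eta/10$. Straighten $\gamma$ near each $p_j$ by cutting off its graph function over the tangent line. This function vanishes to second order, so the new curvature is at most $\kappa-1$, where $\kappa$ depends only on the original curve. Choose $\sigma>0$ so that the balls $B_{4\sigma}(p_j)$ are disjoint, miss $[o,o']$, and meet $\gamma$ in diameters.

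At each $p_j$ place a congruent copy of one basis $f_1,f_2,f_3$, whose three vectors are within angle $\alpha_0$ of the tangent to $\gamma$, where $\alpha_0/\sigma$ is very small. Let $4c_1$ be the least distance between two lines of $\mc L$. Fix $\delta_0<c_1/R$ as in Lemma~\ref{lem:shield}. This determines $C_*$.

Let $\mc L_n$ consist of the lines \eqref{eq:lines} with $|a|,|b|\leq n$. Call $\R f+v\in\mc L_n$ \emph{inner} if every line of $\mc L$ within distance $11$ of $\{tf+v:|t|\leq n/2\}$ belongs to $\mc L_n$. Only $O(n)$ of the $3(2n+1)^2$ lines fail to be inner. Fix $n\geq C_*+1$ so that more than half are inner. We can then choose two enumerations of $\mc L_n$ such that, for each $i$, the $i$-th line is inner in at least one of them.

\smallskip
\emph{Step III: Weaving.}
The arc starts with $[o,o']$ and then follows $\gamma$ for $\#\mc L_n$ turns. To the visit of the $i$-th turn to $p_j$ we assign the $i$-th line $\R f+v$ of $\mc L_n$, using the first enumeration for odd $j$ and the second for even $j$. During this visit the arc follows
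\begin{equation}\label{eq:strand}
t\longmapsto p_j+tf+\big((1-\zeta(t))\eps+\zeta(t)\eps_1\big)v,\qquad|t|\leq3\sigma .
\end{equation}
Here $0<\eps<\eps_1$, and $\zeta$ is a fixed cutoff with values in $[0,1]$, equal to $0$ for $|t|\leq\sigma$ and to $1$ for $|t|\geq2\sigma$. We fix $\eps_1$ very small, depending on all previous choices.

Join consecutive strands \eqref{eq:strand} by arcs $C^2$-close to $\gamma$, and stop at the end of the last strand. The joining arcs do not depend on $\eps$ and stay away from the parts that do. By general position in $\R^3$, we can choose them to avoid each other, the strands and $[o,o']$, except at their endpoints. The resulting curve $\Gamma$ has curvature at most $\kappa$ and satisfies (ii).

Consider two strands at the same $p_j$. If they have the same $f$, they are at least $2c_1\eps$ apart, because the coefficient of $v$ is at least $\eps$ and has very small derivative. If their vectors $f$ differ, their parts with $|t|\leq\sigma$ lie on lines of $p_j+\eps\mc L$, and the remaining distances are bounded below independently of $\eps$. Hence $\Gamma$ is embedded, and (i) holds with $\delta=\delta_0\eps$ for all small $\eps$.

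On a strand assigned to an inner line, the segment $|t|\leq n\eps/2$ is shielded at scale $\eps$. Let the $J_i$ be these segments, so that $\Lambda=n\eps$. At least one of any three consecutive visits is inner, so the gaps have length at most $\eta$. Since $C_*\eps\leq\Lambda$, Lemma~\ref{lem:shield} gives (iv).
\end{proof}

\section{Nonexistence in Euclidean domains}\label{sec:euclid}

Let $\Omega$ be given by Proposition~\ref{prop:arc}, and let $\Sigma$ be a free boundary minimal surface in $\Omega$. The number $R$ will depend only on $k$. The other parameters are chosen in the order $r,\eta,\delta$, independently of $\Sigma$. We write $\ell_{\mr{wall}},\dots,\ell_{\mr{tip}}$ for the lengths of $\partial\Sigma$ in the five parts of $\partial\Omega$.

Near $\Gamma$, let $\rho$ be the distance to $\Gamma$, let $s$ be the arclength of the nearest point, and let $e=\Gamma'(s)$. For small $\delta$ we have $\nabla s=|\nabla s|e$ with $\frac12\leq|\nabla s|\leq2$ on $\{\rho\leq10\delta\}$. On the tube,
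\begin{equation}\label{eq:kg}
\ip Te^2+\ip\nu e^2=1,\qquad k_g\leq-\frac{\ip\nu e^2}{\delta}+2\kappa .
\end{equation}

\subsection{The boundary length on the tube}
The following is the main estimate.

\begin{proposition}\label{prop:tube}
For small $\delta$ we have $\ell_{\mr{tube}}\leq C\eta D$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
Let $[s_0,s_1]$ be the range of $s$ on the tube, and set
\[
\Sigma_*=\big\{x\in\Sigma:\ \rho\leq2\delta,\ s\in[s_0,s_1],\ |\ip\nu e|\geq\tfrac12\big\}.
\]
We first show that
\begin{equation}\label{eq:transverse}
|\Sigma_*|\leq C\delta^2D .
\end{equation}
At $x\in\Sigma_*$, the tangent plane meets the tangent line of $\Gamma$ at $\Gamma(s)$ in a point $y$ with $\delta\leq|y-x|\leq4\delta$. Take a direction within angle $1/100$ of $y-x$, and suppose that $\int|A|\,dt<1/100$ along its geodesic. The geodesic must stop before time $|y-x|$, since otherwise it would enter the tunnel. By (i) it stops on the same stretch of the tunnel. There $|\ip\nu e|\geq2/5$, and so $k_g\leq-1/(10\delta)$. Thus all these directions are $(4\delta,\frac1{100})$-expensive, and Lemma~\ref{lem:geodesic} gives \eqref{eq:transverse}.

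Next we extend $\ip Te$ into $\Sigma\cap\{\rho\leq2\delta\}$ by setting $\tau=-\ip{\nu\times\nabla\rho}e$. Fix a smooth odd nondecreasing function $G$ with $G=1$ on $[\frac12,\infty)$. Let $\xi$ be a fixed cutoff in the variables $\rho/\delta$ and $|\ip\nu e|$. We take $\xi=1$ when $\rho=\delta$ and $|\ip\nu e|\geq\frac34$, and $\xi=0$ when $\rho\geq2\delta$ or $|\ip\nu e|\leq\frac12$. Then
\[
|\nabla\tau|+|\nabla\xi|\leq C(|A|+\delta^{-1}).
\]
By \eqref{eq:kg}, $\xi=1$ at each point of $\partial\Sigma$ on the tube where $G'(\tau)\neq0$.

Let $\psi(s)$ be a continuous sawtooth function, zero outside $[s_0,s_1]$, with slope $1$ on each gap of $\bigcup J_i$ and linear on each $J_i$. We take $\psi$ to vanish at one end of every gap. Then $|\psi|\leq\eta$, and $|\psi'|\leq2\eta/\Lambda$ on the $J_i$. In particular $\delta|\psi'|\leq2\eta$ everywhere.

Integrate by parts along the closed curves of $\partial\Sigma$, and then apply Stokes' theorem:
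\[
I:=\int_{\partial\Sigma}G(\tau)\,d\psi=-\int_{\partial\Sigma}\psi\,\xi\,dG(\tau)=-\int_\Sigma d(\psi\xi)\wedge dG(\tau).
\]
By \eqref{eq:transverse},
\[
|I|\leq C\eta\int_{\Sigma_*}(|A|^2+\delta^{-2})\leq C\eta D .
\]
On the other hand, the integrand of $I$ with respect to length is $\psi'(s)|\nabla s|\,\tau G(\tau)$, and $0\leq\tau G(\tau)\leq1$. Let $\ell'$ be the length of the part of $\partial\Sigma$ over the gaps where $|\tau|\geq\frac12$. By (iv),
\[
I\geq\frac{\ell'}4-\frac{4\eta}\Lambda\cdot\Lambda D .
\]
Hence $\ell'\leq C\eta D$. The part over the $J_i$ has length at most $\eta D$. Finally, $k_g\leq-1/(2\delta)$ where $|\tau|<\frac12$, so that part has length at most $2\delta D$.
\end{proof}

\subsection{A linear bound for area and length}

\begin{lemma}\label{lem:rest}
There are $C_0=C_0(\Omega_0)$ and $C_1=C_1(\Omega_0,r)$ such that, for small $\delta$,
\begin{equation}\label{eq:rest}
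|\partial\Sigma|\leq C_0(|\Sigma|+\ell_{\mr{tube}}),\qquad
\int_{\partial\Sigma}k_g^+\leq C_0|\partial\Sigma|+C_1\ell_{\mr{tube}} .
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{eq:FV} to four vector fields. Here $C$ may depend on $\Omega_0$, and $o(1)\to0$ as $\delta\to0$, uniformly in $\Sigma$.

First use $-X_q$, where $q$ is the endpoint of $\Gamma$. Its normal component is at least $c/\delta$ on the tip, and is nonnegative along the final straight segment. By (ii) it is bounded elsewhere, independently of $\delta$. Thus $\ell_{\mr{tip}}=o(1)|\partial\Sigma|$.

Next use $-X_{q'}$ with $q'=(0,0,1+\delta)$. Its normal component is at least $c/\delta$ on the mouth, positive on the shaft, and at least $-1/r'$ on the tube and tip. On the unit sphere it is at least $-\frac12$, since $|x-q'|^2\geq2\ip{x-q'}x$ there. So it is at least $-C$ on the wall. Thus
\begin{equation}\label{eq:mouth}
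\delta^{-1}\ell_{\mr{mouth}}\leq C|\partial\Sigma|+C\ell_{\mr{tube}}/r' .
\end{equation}
In particular $\ell_{\mr{mouth}}=o(1)|\partial\Sigma|$.

The gradient of the distance to the vertical axis has length one and nonnegative divergence along planes, and it equals $-N$ on the shaft. After smoothing it at the axis, we get $\ell_{\mr{shaft}}\leq\frac12|\partial\Sigma|$.

Finally take a fixed smooth field that equals $N$ on $\partial\Omega_0$ and equals $x$ near $[o,o']$. Its normal component on the shaft is $-\delta$. Hence
\[
\ell_{\mr{wall}}\leq C(|\Sigma|+\ell_{\mr{tube}})+o(1)|\partial\Sigma|.
\]
Adding the five lengths gives the first inequality of \eqref{eq:rest}.

For the second, note that $\II\leq C$ on the wall, $\II\leq C/\delta$ on the mouth, $\II\leq2\kappa$ on the tube, and $\II\leq0$ on the shaft and tip. Now use \eqref{eq:mouth}.
\end{proof}

\begin{proposition}\label{prop:linear}
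There is $C_2=C_2(\Omega_0)$ such that, if $r$, then $\eta$, then $\delta$ are small enough,
\[
|\Sigma|+|\partial\Sigma|\leq C_2r^2D\qquad\text{and}\qquad D\leq-4\pi\chi(\Sigma).
\]
\end{proposition}

\begin{proof}
Take $8C_0r\leq1$ and $\eta\leq r^2$. Lemma~\ref{lem:area}, Proposition~\ref{prop:tube} and \eqref{eq:rest} give
\[
|\partial\Sigma|\leq\tfrac12|\partial\Sigma|+CC_0r^2D .
\]
Together with Lemma~\ref{lem:area}, this proves the first inequality. It follows that
\[
\int_{\partial\Sigma}k_g^+\leq(C_0C_2r^2+CC_1\eta)D\leq\tfrac12D
\]
for small $r$ and $\eta$. The second inequality now follows from \eqref{eq:GB}.
\end{proof}

Proposition~\ref{prop:linear} already shows that $\chi(\Sigma)<0$, so $\Omega$ contains no free boundary minimal disk.

\subsection{Excluding small surfaces}

\begin{lemma}\label{lem:small}
For every $b\geq1$ there are $\theta>0$ and $R\geq100$ such that the following holds for small $\delta$. No free boundary minimal surface in $\Omega$ has at most $b$ boundary components, all disjoint from the wall and the mouth, and satisfies $2\kappa|\partial\Sigma|\leq\theta$.
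\end{lemma}

\begin{proof}
Set $\theta=1/(8b^2)$ and $\beta=\theta^4/8$. Choose $t_1\geq200$ with $t_1^{-\beta}/\theta\leq2\cdot96^{-1-\beta}$, and let $R=t_1/\theta+100$. Suppose that $\Sigma$ is such a surface.

\smallskip
\emph{Step I: $\Sigma$ lies near a convex cone.}
The boundary components project to arcs $I_i\subset\Gamma$, possibly points, each of total curvature at most $\theta$. Consider one unit tangent vector to each $I_i$, together with the directions joining pairs of distinct endpoints of the $I_i$. These are at most $3b^2$ vectors $w$. By comparing areas on the sphere, there is a unit vector $a$ with $|\ip aw|\geq2\theta$ for all of them. Thus $|\ip a{\Gamma'}|\geq\theta$ on every $I_i$. Choose the sign of $a$ so that $\ip a{\Gamma'}\geq0$ at the endpoint $q$ of $\Gamma$.

Among the endpoints of the $I_i$, let $v$ maximize $\ip a\cdot$. Every $I_i$ then lies in the convex cone
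\[
\{x:\ip a{x-v}\leq-\theta|x-v|\},
\]
so $\Sigma$ lies within $2\delta$ of this cone. Translate and rescale so that $v=0$ and the tunnel has radius $1$. With $t=100-\ip ax$, we obtain
\begin{equation}\label{eq:cone}
t\geq96+\theta|x|\quad\text{on }\Sigma .
\end{equation}
Moreover, $\Sigma$ has a point with $|x|\leq2$. Let $e_0$ be the unit tangent to $\Gamma$ at $0$, with the sign chosen so that $\ip a{e_0}\geq\theta$. Let $d$ be the distance to the line $\R e_0$. By (i) and \eqref{eq:cone}, for small $\delta$ we have $d\leq2$ on $\partial\Sigma\cap\{t\leq t_1\}$.

\smallskip
\emph{Step II: Near the vertex, $\Sigma$ lies in a cylinder.}
We claim that $F=d/t^{1+\beta}$ has no positive interior local maximum on $\Sigma$. At such a maximum, with value $F_0$, the function $h=d-F_0t^{1+\beta}$ has a local maximum too. Its Euclidean gradient there is $\nabla d+\lambda a$, with $\lambda>0$. The component of this vector along $e_0$ is at least $\lambda\theta$, while its component along $w_0=e_0\times\nabla d$ has size at most $\lambda$. Since the gradient is normal to $\Sigma$, we get $1-\ip\nu{w_0}^2\geq\theta^2/2$.

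The Euclidean Hessian of $d$ is $w_0\otimes w_0/d$, and $d\leq t/\theta$ by \eqref{eq:cone}. Therefore
\[
\Delta_\Sigma h\geq\frac{\theta^2}{2d}-\frac{2\beta d}{t^2}\geq\frac{\theta^2}{4d}>0,
\]
a contradiction. At a branch point the tangent plane is continuous and is still orthogonal to the gradient. The same computation then shows that $h$ is subharmonic and nonconstant nearby, which is again impossible. This proves the claim.

The maximum of $F$ on $\Sigma\cap\{t\leq t_1\}$ is thus attained on $\partial\Sigma$ or on $\{t=t_1\}$. In both cases it is at most $2\cdot96^{-1-\beta}$. Hence $d\leq9$ on $\Sigma\cap\{t\leq200\}$.

\smallskip
\emph{Step III: The highest point along the tunnel.}
It follows that $\ip x{e_0}\leq-91$ on $\Sigma\cap\{t=200\}$. Prolong $\Gamma$ straight past its ends, and measure the coordinate $s$ from $0$ in the direction $e_0$. For small $\delta$ we have $|s-\ip x{e_0}|\leq1$ on $\Sigma\cap\{t\leq200\}$. So $s$ attains its maximum on this set at a point $x_0$ with $t<200$.

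The level sets of $s$ are the normal planes of $\Gamma$. Hence, with $e_1=\nabla s/|\nabla s|$ evaluated at $x_0$, the harmonic function $\ip x{e_1}$ has a local maximum on $\Sigma$ at $x_0$. If $x_0\in\partial\Sigma$, its conormal derivative $\ip N{e_1}$ is nonpositive. Indeed, this derivative vanishes away from the cap, and on the cap $e_1=\Gamma'$ by our choice of the sign of $a$.

By the maximum principle and the Hopf lemma, $\Sigma$ lies in the normal plane through $x_0$. It therefore misses $\{t=200\}$, and so lies in $\{t<200\}$. Thus $\partial\Sigma$ lies on the boundary of a single cross-section of the tunnel. The convex hull property places $\Sigma$ in that closed cross-section, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to arrange that every oriented $\Sigma$ satisfies
\[
-\chi(\Sigma)\geq k(|\Sigma|+|\partial\Sigma|)\qquad\text{and}\qquad-\chi(\Sigma)>k .
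\]
The theorem then follows by replacing $k$ with $4k$ and passing to oriented double covers. Take $R$ from Lemma~\ref{lem:small} with $b=k+2$. The first inequality holds for small $r$ by Proposition~\ref{prop:linear}.

Suppose that $\chi(\Sigma)\geq-k$. Then $\partial\Sigma$ has at most $k+2$ components, and $D\leq4\pi k$. For small $r$, Proposition~\ref{prop:linear} gives $C_0|\partial\Sigma|\leq\pi$, so $C_0|\Sigma|\leq\frac12|\partial\Sigma|$ by Lemma~\ref{lem:iso}. Now \eqref{eq:rest}, Proposition~\ref{prop:tube} and Lemma~\ref{lem:iso} give
\[
|\partial\Sigma|\leq2C_0\ell_{\mr{tube}}\leq CC_0k\eta,\qquad\diam\Sigma\leq CC_0k^2\eta .
\]
Recall that $\kappa$ and $r'$ do not depend on $\eta$. So for small $\eta$, Lemma~\ref{lem:small} shows that $\partial\Sigma$ meets the wall or the mouth. By (ii) it then misses the tube and the tip.

By \eqref{eq:FV}, $\int_{\partial\Sigma}N=0$. If $\partial\Sigma$ lay in the wall, $N$ would be nearly constant on it, which is impossible. So $\partial\Sigma$ meets the mouth or the shaft, and $\Sigma$ is close to $o$. There the vertical component of $N$ is nonnegative, so it vanishes on $\partial\Sigma$. The height $x_3$ is then harmonic with zero conormal derivative, hence constant. Thus $\partial\Sigma$ lies on one horizontal circle of radius $\delta$ about the axis, which again contradicts the convex hull property.
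\end{proof}

\section{Nonexistence for totally geodesic boundary}\label{sec:weak}

We use the following area bound, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:CW}
Let $g$ be a smooth metric on $S^3\subset\R^4$ that is sufficiently $C^2$-close to the round metric. Let $p\in S^3$, $a\in[\frac34,1)$ and $V(x)=a-\ip xp$. Let $\Sigma$ be a compact, properly embedded minimal surface in $(\{V\geq0\},g)$, transverse to $\{V=0\}$ and of genus at most $k$. Then
\[
\int_\Sigma V\leq64\pi(k+1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By White's bumpy metrics theorem \cite{Wh91}, we can choose $g$ as in Proposition~\ref{prop:CW} so that all closed embedded minimal surfaces are nondegenerate. There are then only countably many. Fix a point $p$ that lies on none of them.

Write $g=dr^2+g_r$ in polar coordinates about $p$, and choose $r_0$ so that the spheres of radius at most $r_0$ are strictly convex. For small $\eps$, choose a smooth function $f$ on $[\eps,r_0]$ with
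\[
f(\eps)=2\eps,\qquad f'(\eps)=0,\qquad f'>0\ \text{ on }(\eps,r_0],\qquad f(r)=r\ \text{ for }r\geq3\eps .
\]
Let $M_\eps$ be the ball $\{r\geq\eps\}$, with the metric $dr^2+g_{f(r)}$ for $r\leq r_0$ and $g$ elsewhere. Its boundary is totally geodesic, and the spheres $\{r=t\}$ with $\eps<t\leq r_0$ are strictly convex. We claim that $M_\eps$ has the required property when $\eps$ is small.

Otherwise there are $\eps_j\to0$ and connected embedded free boundary minimal surfaces $\Sigma_j\subset M_{\eps_j}$, with nonempty boundary and genus at most $k$. By the maximum principle, $\Sigma_j$ is not contained in $\{r\leq r_0\}$. So it meets $\{r=t\}$ for every $t\in[\eps_j,r_0]$.

Apply Proposition~\ref{prop:CW} with generic values $a_j\to1$, chosen so that $\{V\geq0\}\subset\{r\geq3\eps_j\}$. It shows that the areas of the $\Sigma_j$ are locally bounded in $S^3\setminus\{p\}$. By the compactness theorem for embedded minimal surfaces with locally bounded area and genus \cite{Wh18}, a subsequence converges to a smooth properly embedded minimal surface $\Sigma\subset S^3\setminus\{p\}$. The convergence is smooth, with finite multiplicity, away from a discrete set. The limit accumulates at $p$. It is two-sided and the approximating sheets are ordered, so its genus is at most $k$.

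Integrating $\Delta_\Sigma r^2$ gives, for almost all small $s<t$,
\[
(2-Ct^2)\,|\Sigma\cap\{s<r<t\}|\leq t\int_{\Sigma\cap\{r=t\}}|\nabla^\Sigma r| .
\]
So $\Sigma$ has finite area, and $t^{-2}|\Sigma\cap\{r<t\}|$ is bounded. Each component of $\Sigma\cap\{r<t\}$ that accumulates at $p$ is therefore stationary across $p$, and has density at least one there. Hence $\Sigma$ has finitely many ends, and so has finite topology.

An embedded minimal surface of finite area and finite topology in a punctured ball extends smoothly across the puncture \cite[Proposition 1]{CS}. Thus $\Sigma\cup\{p\}$ is a closed embedded minimal surface through $p$, a contradiction.
\end{proof}

\appendix

\section{A weighted Choi--Wang inequality}\label{app}

We combine the argument of Choi--Wang \cite{CW} with the weighted Reilly identity of Li--Xia \cite{LX}. The weight is chosen to vanish on the boundary, so that no boundary condition on $\Sigma$ is needed.

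\begin{proof}[Proof of Proposition~\ref{prop:CW}]
Put $Q=V\Ric-\nabla^2V+(\Delta V)g$. For the round metric $Q=2ag$. So $Q\geq g$ for all nearby metrics, uniformly in $p$ and $a$. In this proof $C$ may depend on $\Sigma$.

\smallskip
\emph{Step I: An eigenfunction and its extension.}
On $\Sigma$, the function $V$ is comparable to the distance from $\partial\Sigma$. Hardy's inequality gives $\int w^2\leq C\int V^2|\nabla w|^2$ on thin collars of $\partial\Sigma$, for functions $w$ that vanish on the inner edge. Hence the form $\int_\Sigma V^2|\nabla\phi|^2$ on $L^2(V\,d\mr{Area})$ has discrete spectrum. Let $\lambda\geq0$ be its second eigenvalue, with a nonconstant eigenfunction $\phi$:
\[
\dv_\Sigma(V^2\nabla\phi)=-\lambda V\phi .
\]
This function is bounded. Indeed, $2-\sqrt V$ is a positive supersolution on a thin collar. For large $C$, the function $w=(\pm\phi-C(2-\sqrt V))^+$ vanishes on the inner edge and satisfies $\int V^2|\nabla w|^2\leq\lambda\int Vw^2$. By Hardy's inequality, $w=0$ if the collar is thin enough.

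Let $u$ minimize $E=\int_{\{V>0\}}V^2|\nabla u|^2$ subject to $u=\phi$ on $\Sigma$. Then $0<E<\infty$, and $u$ is bounded. In $\{V>0\}$ it is smooth up to $\Sigma$ from each side, and $\dv(V^2\nabla u)=0$ off $\Sigma$. Schauder estimates on balls of radius comparable to $V$ give $|\nabla u|\leq C/V$.

\smallskip
\emph{Step II: The identity.}
The tensor $S=V\nabla^2u+dV\otimes du+du\otimes dV$ is trace free, and direct differentiation gives $\dv S-d\tr S=Q(\nabla u,\cdot)$. Therefore
\begin{equation}\label{eq:reilly}
\dv\big(V^2S(\nabla u)\big)=V|S|^2+V^2Q(\nabla u,\nabla u).
\end{equation}
The surface $\Sigma$ divides the ball $\{V\geq0\}$ into two sides, possibly disconnected. Let $\nu$ be the outward normal of one side, and $A=\nabla\nu$. Since $\Sigma$ is minimal and $\tr S=0$,
\begin{align*}
S(\nu,\nu)&=-V^{-1}\dv_\Sigma(V^2\nabla\phi)=\lambda\phi,\\
S(\nu,\nabla\phi)&=\ip{\nabla^\Sigma(Vu_\nu)}{\nabla\phi}-VA(\nabla\phi,\nabla\phi)+V_\nu|\nabla\phi|^2 .
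\end{align*}
The last two terms cancel when the two sides are added.

Let $\xi$ be $0$ for $V\leq t^2$, $1$ for $V\geq t$, and linear in $\log V$ in between. Multiply \eqref{eq:reilly} by $\xi^2$ and integrate over both sides. The interior cutoff term is bounded by $\xi^2V|S|^2+V^3|\nabla u|^2|\nabla\xi|^2$, and the integral of the second summand is $O(1/|\log t|)$. Integrating by parts on $\Sigma$ and then on the two sides, we obtain, as $t\to0$,
\[
\int\xi^2V^2Q(\nabla u,\nabla u)\leq2\lambda\sum_{\text{sides}}\int_\Sigma\xi^2V^2\phi\,u_\nu+o(1)=2\lambda E+o(1).
\]
The errors in these last two integrations have bounded integrands supported in $\{V\leq t\}$. Since $Q\geq g$, we conclude that $\lambda\geq\frac12$. In particular $\Sigma$ is connected.

\smallskip
\emph{Step III: The area bound.}
We follow Hersch and Yang--Yau \cite{YY}. Embed $\Sigma$ conformally in a closed Riemann surface of the same genus, and take a nonconstant holomorphic map $\Phi$ to $S^2$ of degree at most $k+1$. After a M\"obius transformation, $\int_\Sigma V\Phi=0$. Since $V\leq2$,
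\[
\frac12\int_\Sigma V\leq\int_\Sigma V^2|\nabla\Phi|^2\leq32\pi(k+1).\qedhere
\]
\end{proof}

\end{document}
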